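# Sharp worst-case bounds for selective inference with the graph fused lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jewell and Witten test for a difference in means between two connected components found by $K$ steps of the dual path algorithm for the graph fused lasso. Their $p$-value involves a normal distribution truncated to a union of intervals, which they find by a line search with an exponential worst-case bound. We determine how complicated this set can be. On a chain with $n$ vertices it has at most five intervals, whatever $n$ and $K$, and we give a formula that takes $O(n\log n)$ operations to evaluate. On an arbitrary graph, we give a formula with a sharp linear bound when the penalty is fixed, and a polynomial-time algorithm when the number of components is fixed or chosen by an information criterion. For a fixed number of steps on general graphs with $m$ edges, the worst-case number of intervals is $(2m/K)^{\Theta(K)}$, and deciding whether the test rejects is NP-hard.

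## 1 Introduction

Let $G=(V,E)$ be a connected graph with $n$ vertices and $m$ edges. We observe a realization $y$ of
$$Y\sim\mathcal N(\beta,\sigma^2I_n),\tag{1}$$
where $\sigma^2$ is known. The graph fused lasso estimates $\beta$ by
$$\hat\beta=\operatorname*{argmin}_{b\in\mathbb R^n}\Big\{\tfrac12\|y-b\|_2^2+\lambda\|Db\|_1\Big\},\tag{2}$$
where $(Db)_e=b_i-b_j$ for an edge $e$ oriented from $i$ to $j$. Given two estimated components $C_1$ and $C_2$, we wish to test
$$H_0:\nu^\top\beta=0,\qquad \nu=1_{C_1}/|C_1|-1_{C_2}/|C_2|.$$

Because the data choose $\nu$, a valid test must account for selection (Fithian et al., 2014; Lee et al., 2016). Hyun et al. (2018) condition on the whole history of the algorithm that computes (2). Chen, Jewell and Witten (2023) gain power by conditioning only on the appearance of $C_1$ and $C_2$ after $K$ steps. Their main results reduce the test to a subset $\mathcal S$ of the real line, and express $\mathcal S$ as a union with one interval for each history that produces $C_1$ and $C_2$. They note that finding $\mathcal S$ might take time exponential in $K$. Even on a chain, their bound on the number of histories is $2^Kn!/(n-K)!$.

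In this paper we strengthen that description of $\mathcal S$ and find its limits. Below, $F$ is the set of edges on the boundary of $C_1$ or $C_2$.

| Graph | Tuning | Worst-case number of intervals | Computation |
|---|---|---|---|
| Chain | $K$ steps | $5$ (sharp) | $O(n\log n)$ operations |
| Tree | $K$ steps | polynomial | polynomial time |
| Any | fixed $\lambda$ | $\lvert F\rvert+1$ (sharp) | $2\lvert F\rvert+5$ fused lasso fits |
| Any | $L$ components, or an information criterion | polynomial | polynomial time |
| Any | $K$ steps | $(2m/K)^{\Theta(K)}$ | NP-hard |

The first two rows exclude data lying on finitely many hyperplanes, where the algorithm meets ties.

Section 2 reviews the dual path algorithm and earlier work. Section 3 develops our approach and applies it to the chain. Section 4 treats arbitrary graphs, and Section 5 discusses what remains open. All proofs are in the Appendix.

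We use the following notation. The matrices $D_B$ and $D_{-B}$ consist of the rows of $D$ inside and outside $B$. A *jump* of a vector $b$ is an edge with $(Db)_e\ne0$, and the *components* of $b$ are those of $G$ with the jumps deleted. We write $y(A)=\sum_{i\in A}y_i$, and $\operatorname{cut}(A)$ for the number of edges leaving $A$. When counting the intervals of a set, we ignore finitely many points.

## 2 Background on the graph fused lasso

### 2.1 The dual path algorithm

A vector $b$ solves (2) if and only if some $u\in\mathbb R^m$ satisfies
$$b=y-D^\top u,\qquad \|u\|_\infty\le\lambda,\qquad u_e=\lambda\operatorname{sign}(Db)_e\ \text{ at every jump }e.\tag{3}$$
We view $u$ as a flow, so that $D^\top u$ lists the net outflows at the vertices.

The algorithm of Tibshirani and Taylor (2011) maintains a *state* $(B,s)$, with $B\subseteq E$ and $s\in\{\pm1\}^B$. It sets $u_B=\lambda s$, takes $u_{-B}$ to be the least-norm minimizer of $\|y-D^\top u\|_2$, and sets $b=y-D^\top u$. The state is feasible when the *slacks*
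$$\lambda\pm u_e\quad(e\notin B),\qquad s_e(Db)_e\quad(e\in B)$$
are nonnegative. Each slack is linear in $(y,\lambda)$.

Starting from $B=\emptyset$ and $\lambda=\infty$, the algorithm lowers $\lambda$ until a slack is about to become negative. The corresponding edge then enters or leaves $B$, which counts as one step. Ties are resolved one edge at a time by a fixed rule. If $\lambda$ reaches zero, the last state is kept. Tibshirani and Taylor show that $(b,u)$ is continuous and satisfies (3) throughout. We let $\mathcal{CC}_K(y)$ be the set of components of $G-B$ after $K$ steps.

Let $\mathcal P(y)=(P_0,P_1,\dots)$ list the partitions into components that $\hat\beta$ takes on intervals of positive length as $\lambda$ decreases, with consecutive repeats merged. On a graph with cycles, many steps may pass without a change of partition. On a tree this does not happen.

**Proposition 1.** *Let $G$ be a tree. For all $y$ outside a finite union of hyperplanes, step $k$ yields $\mathcal{CC}_k(y)=P_k$, and the jump sets of consecutive entries of $\mathcal P(y)$ differ in one edge.*

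We call such $y$ *generic*.

### 2.2 Existing work on the truncation set

Define
$$y'(\phi)=y+\frac{\phi-\nu^\top y}{\|\nu\|_2^2}\,\nu,\qquad \mathcal S=\{\phi\in\mathbb R:\ C_1,C_2\in\mathcal{CC}_K(y'(\phi))\}.$$
Proposition 3 of Chen et al. (2023) shows that
$$p=\mathbb P\big(|\phi|\ge|\nu^\top y|\ \big|\ \phi\in\mathcal S\big),\qquad \phi\sim\mathcal N(0,\sigma^2\|\nu\|_2^2),\tag{4}$$
is a valid $p$-value conditionally on the selection of $C_1$ and $C_2$. Their argument applies equally when $\mathcal{CC}_K$ is replaced by another rule for choosing a partition. Their Proposition 4 gives the decomposition of $\mathcal S$ by histories, which they compute by a line search building on Jewell et al. (2022).

Le Duy and Takeuchi (2022) use a related search at fixed $\lambda$, conditioning on all the jumps. Shiraishi et al. (2023) stop such searches once the $p$-value is bracketed. Explicit truncation sets are known for some other problems. In particular, Liu et al. (2018, Proposition 1) obtain two half-lines for a full-model coefficient after the lasso at fixed $\lambda$. Mehrizi and Chenouri (2021) develop reduced conditioning for changepoints found by trend filtering. We know of no earlier worst-case polynomial bound, or lower bound, for $\mathcal S$.

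## 3 Proposed approach

### 3.1 Which edges feel the perturbation?

The support of $D\nu$ is exactly $F$. We orient each edge of $F$ out of $C_1$ or into $C_2$, so that $d_e=(D\nu)_e/\|\nu\|_2^2>0$ on $F$. Once the signs on $F$ are fixed, a change in $\phi$ only translates the fit. This observation is in the spirit of Liu et al. (2018).

Write $\hat\beta(\phi,\lambda)$ for the solution of (2) with data $y'(\phi)$. For $s\in\{\pm1\}^F$, let
$$\beta^s(\lambda)=\operatorname*{argmin}_b\Big\{\tfrac12\|y'(0)-b\|_2^2+\lambda s^\top D_Fb+\lambda\|D_{-F}b\|_1\Big\}.\tag{5}$$
This is a fused lasso fit on $G-F$ with data $y'(0)-\lambda D_F^\top s$, and it does not involve $\phi$. Define the open, possibly empty, interval
$$I_s(\lambda)=\Big(\max_{e:\,s_e=1}\frac{-(D\beta^s(\lambda))_e}{d_e},\ \ \min_{e:\,s_e=-1}\frac{-(D\beta^s(\lambda))_e}{d_e}\Big),$$
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$.

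**Proposition 2.** *On any graph, $\operatorname{sign}D_F\hat\beta(\phi,\lambda)=s$ if and only if $\phi\in I_s(\lambda)$. In that case $\hat\beta(\phi,\lambda)=\beta^s(\lambda)+\phi\nu/\|\nu\|_2^2$.*

### 3.2 The one-dimensional fused lasso

On a chain, $|F|\le4$. Let $\Sigma$ be the set of vectors in $\{\pm1\}^F$ taken by $\operatorname{sign}D_Fy'(\phi)$ as $\phi$ varies. Each coordinate changes once, so $|\Sigma|\le|F|+1$. For $s\in\Sigma$, put
$$\lambda_s=\min\big\{\lambda\ge0:\ \|D_{-F}\beta^s(\lambda)\|_0\le K-|F|\big\}.$$
Call $s$ *admissible* if this minimum exists and $\beta^s(\lambda_s)$ is constant on each of $C_1$ and $C_2$.

**Proposition 3.** *Let $G$ be a chain, let $y$ be generic, let $1\le K\le n-1$, and let $C_1,C_2\in\mathcal{CC}_K(y)$. Up to finitely many points,*
$$\mathcal S=\bigcup_{s\in\Sigma\text{ admissible}}I_s(\lambda_s).\tag{6}$$
*Moreover:*

1. *$\mathcal S$ has at most five intervals, and at most four if $C_1$ and $C_2$ are adjacent;*
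2. *formula (6) can be evaluated in $O(n\log n)$ arithmetic operations, uniformly in $K$;*
3. *whenever $4\le K\le n-2$, five intervals occur for an open set of data.*

Thus (4) is a ratio of sums of a bounded number of normal probabilities, and needs no line search or step size. The confidence intervals of Chen et al. are computed from the same set.

### 3.3 Illustrative example

Take $y=(4,1,-1)$ and $K=1$, which gives $C_1=\{1\}$ and $C_2=\{2,3\}$. Here $y'(0)=(\frac43,\frac73,\frac13)$, and $F$ is the first edge, with $d_e=1$. Until their last two coordinates meet,
$$\beta^{+}(\lambda)=\big(\tfrac43-\lambda,\ \tfrac73,\ \tfrac13+\lambda\big),\qquad \beta^{-}(\lambda)=\big(\tfrac43+\lambda,\ \tfrac73-2\lambda,\ \tfrac13+\lambda\big).$$
Hence $\lambda_+=2$ and $\lambda_-=2/3$, and (6) gives $\mathcal S=(-\infty,-1)\cup(3,\infty)$.

## 4 Extensions to arbitrary graphs

### 4.1 A fixed penalty

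For $\lambda>0$, let $\mathcal S^\lambda$ be the set of $\phi$ for which $C_1$ and $C_2$ are components of $\hat\beta(\phi,\lambda)$.

**Proposition 4.** *For every graph and every $y$, the set $\mathcal S^\lambda$ is the union of the intervals $I_s(\lambda)$ for which $\beta^s(\lambda)$ is constant on each of $C_1$ and $C_2$. At most $|F|+1$ of these intervals are nonempty, and this bound is sharp. They can be found with $2|F|+5$ fused lasso fits on subgraphs of $G$.*

### 4.2 Tuning along the solution path

Chen et al. also suggest fixing the number of components, or choosing it by an information criterion. The selected $\lambda$ then moves with $\phi$. The next result handles all values of $\lambda$ together. Polynomial time refers to the bit length of rational data.

**Proposition 5.** *Let $Q=(n+1)^3(m+1)$. For every graph and every $y$, there are $O(Q^3)$ points such that $\mathcal P(y'(\phi))$ is constant on each interval of their complement. The points and the sequences can be computed in polynomial time. Consequently, the truncation set has polynomially many intervals, and is computable in polynomial time, for each of the following rules:*

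1. *take the first entry of $\mathcal P$ with exactly $L$ components, if there is one;*
2. *take the first entry $P$ that minimizes the within-component sum of squares plus $\operatorname{pen}(P)$, for a rational penalty computable in polynomial time;*
3. *take $\mathcal{CC}_K$, when $G$ is a tree and $y$ is generic.*

### 4.3 A fixed number of steps

It is natural to hope that the last rule is tractable on every graph. It is not. Let $N(m,K)$ be the largest number of intervals of $\mathcal S$, over all graphs with at most $m$ edges, all data, all pairs of components, and all step counts up to $K$.

**Proposition 6.** *There are absolute constants $c>0$ and $K_0$ such that, for all $K_0\le K\le m$,*
$$(2m/K)^{cK}\ \le\ N(m,K)\ \le\ (17m/K)^K.$$
*The lower bound holds on a planar graph, for an open cone of data, under every tie-breaking rule.*

The lower bound counts the intervals of $\mathcal S$ itself, so merging adjacent histories does not avoid it. Since it holds on an open cone, it holds with probability arbitrarily close to one under (1) for a suitable $\beta$.

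One might still try to approximate (4) without listing the intervals. This is also hard.

**Proposition 7.** *From a Boolean formula in conjunctive normal form with $k-2$ variables, one can construct in polynomial time a graph, rational $y$ and $\sigma^2$, a step count $K\le m$, and $C_1,C_2\in\mathcal{CC}_K(y)$, such that*
$$p\le2^{-k}\ \text{ if the formula is satisfiable},\qquad p\ge1-2^{-k}\ \text{ otherwise}.$$
*Hence, for every fixed $\alpha\in(0,1)$, deciding whether $p\le\alpha$ is NP-hard.*

Mairal and Yu (2012) construct exponentially long lasso paths, and Sharma (2026) uses their construction to prove hardness of lasso validation. Those examples rely on a specially chosen design matrix. Here the design is the identity and the graph is unweighted. The complexity comes from the dual algorithm's memory of steps that leave the fit unchanged. Our constructions repeatedly fold an interval onto itself, a device familiar from work on deep networks (Montúfar et al., 2014; Telgarsky, 2016).

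## 5 Discussion

On a chain, the test of Chen et al. (2023) costs no more than a constant number of solution paths. On a general graph, its worst-case cost depends on the tuning rule. Fixing $\lambda$ or the number of components gives a polynomial guarantee, which fixing the number of dual steps cannot give unless $\mathrm P=\mathrm{NP}$.

Three questions remain. First, we have not optimized the exponent in Proposition 5, which is large. Second, the graphs in Proposition 6 are planar, but we do not know whether a similar bound holds on the square grid. Third, both lower bounds use data with an exponentially wide range of scales, so they leave open the average cost at moderate signal-to-noise ratios.

## A Appendix

### A.1 Proof of Proposition 1

Fix a state. Let $\ell_e(y)$ be the value at $\lambda=0$ of $u_e$ if $e\notin B$, and of $(Db)_e$ if $e\in B$. These $n-1$ linear forms vanish together only for constant $y$, so they are linearly independent. Every slack of $e$ has the form $\pm\ell_e(y)+c\lambda$. If slacks of two different edges vanish at the same $\lambda$, then $y$ therefore satisfies a nontrivial linear equation. We exclude these hyperplanes, and the hyperplanes $\ell_e(y)=0$, for all states.

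Suppose the current state is feasible on an interval of positive length, as the initial state is. Its slacks are positive in the interior, so $B$ is the jump set there. At a lower endpoint $\lambda_0>0$, just one edge $e$ has zero slack.

On a tree, $u$ is determined by $\hat\beta$, and both are continuous. So just below $\lambda_0$, every other edge keeps either its signed jump or the inequality $|u|<\lambda$. The signed jump set just below $\lambda_0$ is a feasible state, whereas the current state is not. It is thus obtained by adding or removing $e$, and is the algorithm's next state. Induction completes the proof. ∎

### A.2 Proof of Proposition 2

Replace $y'(0)$ by $y'(\phi)$ in (5). Since $D_{-F}\nu=0$, the minimizer becomes $\beta^s(\lambda)+\phi\nu/\|\nu\|_2^2$. It lies in the open set $\{b:\operatorname{sign}D_Fb=s\}$ exactly when $\phi\in I_s(\lambda)$. On this open set, the modified objective agrees with that of (2). Both are strictly convex, so a point of the set minimizes one if and only if it minimizes the other. ∎

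### A.3 Proof of Proposition 3

*Monotonicity.* On a chain, fused segments never split as $\lambda$ grows (Friedman et al., 2007). We need this for (5) as well, so we give the argument.

Both paths are continuous and piecewise linear. On a linear piece, summing the optimality conditions over a constant segment $A$ shows that its level has derivative $-\sigma_A/|A|$. Here $\sigma_A$ is the sum of the outward signs on its at most two boundary edges. For (5), segments are taken in $G-F$, and $s$ supplies the signs on $F$. At a jump, the higher segment has $\sigma_A\ge0$ and the lower has $\sigma_A\le0$. Hence $|(D\hat\beta)_e|$ is nonincreasing in $\lambda$ for every $e$, and $|(D\beta^s)_e|$ is nonincreasing for $e\notin F$.

*The formula.* Since $y$ is generic, so is $y'(\phi)$ for all but finitely many $\phi$. Fix such a $\phi$, and let $\lambda^*$ be the least $\lambda$ at which $\hat\beta(\phi,\lambda)$ has at most $K$ jumps. By Proposition 1 and monotonicity, the components of $\hat\beta(\phi,\lambda^*)$ are $\mathcal{CC}_K(y'(\phi))$.

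Suppose that $\operatorname{sign}D_F\hat\beta(\phi,\bar\lambda)=s\in\{\pm1\}^F$ for some $\bar\lambda$. By monotonicity and continuity, the same signs hold on $[0,\bar\lambda]$. Taking $\lambda=0$ shows that $s\in\Sigma$, and Proposition 2 gives
$$\|D\hat\beta(\phi,\lambda)\|_0=|F|+\|D_{-F}\beta^s(\lambda)\|_0\qquad(0\le\lambda\le\bar\lambda).\tag{7}$$

If $\phi\in\mathcal S$, apply (7) with $\bar\lambda=\lambda^*$. It gives $\lambda_s=\lambda^*$, so $s$ is admissible and $\phi\in I_s(\lambda_s)$. Conversely, if $s$ is admissible and $\phi\in I_s(\lambda_s)$, apply (7) with $\bar\lambda=\lambda_s$. Again $\lambda^*=\lambda_s$. The fit at this value is constant on each of $C_1$ and $C_2$ and jumps on all of $F$, so $\phi\in\mathcal S$. This proves (6). Part 1 follows, since $|F|\le3$ for adjacent segments.

*Running time.* For each of the at most five sign vectors, follow $\beta^s$ upward from $\lambda=0$ by merging segments, as in Hoefling (2010). Store the size, sum and boundary signs of each segment, and keep the meeting times of neighbors in a heap. There are fewer than $n$ merges, and each costs $O(\log n)$.

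*Sharpness.* Take $C_1=\{2\}$ and $C_2=\{4\}$, so that $F$ consists of the first four edges. Choose $y^\circ$ with jumps exactly on the first $K$ edges, such that the zeros $\phi_e$ of $(Dy'(\phi))_e$, $e\in F$, are distinct. Pick one value of $\phi$ in each of the five intervals that they determine, including the observed value.

For these values and small $\lambda>0$, the fit jumps exactly on the first $K$ edges. The flows inside the last segment have sizes $\lambda i/(n-K)<\lambda$, for $1\le i<n-K$. All these inequalities are strict. So for generic $y$ near $y^\circ$, the set $\mathcal S$ contains neighborhoods of the five values, up to finitely many points.

For such $y$ and $\phi$ near $\phi_e$, the jump of $y'(\phi)$ at $e$ is small, and all its other jumps are bounded away from zero. As $\lambda$ grows from zero, the jump at $e$ shrinks at rate $2+c$ on one side of $\phi_e$ and $2-c$ on the other, where $c$ depends only on the neighboring signs. On at least one side, $e$ is therefore the first edge to fuse. It is then the last edge to enter $B$, and is absent after $K\le n-2$ steps. Thus the five values are separated by gaps of positive length. ∎

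### A.4 Proof of Proposition 4

We use the known relation between level sets and minimum cuts (Hochbaum, 2001; Chambolle, 2005).

**Lemma 1.** *On any graph, if $t$ is not a coordinate of $\hat\beta$, then $\{i:\hat\beta_i>t\}$ is the unique minimizer of $f_A=t|A|-y(A)+\lambda\operatorname{cut}(A)$ over $A\subseteq V$.*

*Proof.* Summing (3) over $A$ gives $f_A\ge\sum_{i\in A}(t-\hat\beta_i)$. Equality holds for $A=\{\hat\beta>t\}$, which uniquely minimizes the right side. ∎

*The number of intervals.* The formula for $\mathcal S^\lambda$ follows from Proposition 2. Let $\phi<\phi'$ belong to $\mathcal S^\lambda$, with flows $u$ and $u'$, and put $h=\hat\beta(\phi',\lambda)-\hat\beta(\phi,\lambda)$. This vector sums to zero and is constant on each of $C_1$ and $C_2$.

Suppose $h\ne0$, and let $A$ be the set on which it is largest. An edge oriented out of $A$ has $(Dh)_e>0$, and hence $u'_e\ge u_e$ by (3). Summing (3) over $A$ gives
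$$0<|A|\max h\le(\phi'-\phi)\,\nu(A)/\|\nu\|_2^2.$$
So $A$ meets $C_1$, and $h$ is largest on $C_1$. Likewise $h$ is smallest on $C_2$. Therefore $D_Fh\ge0$. The sign vectors met along $\mathcal S^\lambda$ thus increase coordinatewise, and there are at most $|F|+1$ of them.

For sharpness, take $C_1,C_2$ to be singletons, and data for which the zeros of $(Dy'(\phi))_e$, $e\in F$, are distinct. For small $\lambda$, all $|F|+1$ sign vectors occur. Two of the intervals cannot share an endpoint. If they did, continuity would give $\beta^s=\beta^{s'}$ with $s\le s'$ and $s\ne s'$, contradicting $\nu^\top\beta^s=-\lambda s^\top D_F\nu$.

*The algorithm.* For $\phi\in\mathcal S^\lambda$, let $\mu_k$ be the fitted level of $C_k$. Each of the intervals contains a point with $\mu_1\ne\mu_2$. Consider first $\mu_1>\mu_2$.

Let $W=V\setminus(C_1\cup C_2)$, and let $n_k\in\mathbb R^W$ count the edges from each vertex to $C_k$. Let $\gamma^1$ and $\gamma^2$ be the fits on the subgraph induced by $W$, with data $y_W-\lambda(n_1+n_2)$ and $y_W-\lambda(n_2-n_1)$ respectively.

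Apply Lemma 1 with $t$ just above $\mu_k$. For $k=1$ the minimizer is a subset of $W$, and for $k=2$ it is the union of $C_1$ and a subset of $W$. On sets of that form, $f_A$ equals the objective of Lemma 1 for $\gamma^k$, up to a constant. Hence, for $i\in W$,
$$\hat\beta_i>\mu_k\iff\gamma^k_i>\mu_k.$$
The sum of the outward signs at $C_k$ is therefore a known nondecreasing function $\sigma_k(\mu_k)$. By (3),
$$|C_k|\mu_k+\lambda\sigma_k(\mu_k)=y'(\phi)(C_k).$$
The left side is strictly increasing in $\mu_k$. So $\hat\beta_i>\mu_k$ exactly when $|C_k|\gamma_i^k+\lambda\sigma_k(\gamma_i^k)>y'(\phi)(C_k)$.

Each sign is thus either fixed or decided by comparing $\phi$ with a known number, which leaves at most $|F|+1$ candidates for $s$. The case $\mu_1<\mu_2$ is symmetric and needs one more auxiliary fit. Checking each candidate through (5) brings the total to $3+2(|F|+1)$ fits. ∎

### A.5 Proof of Proposition 5

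We count slopes, as in Carstensen (1983), and find the lower envelope by a multiparameter form of the method of Eisner and Severance (1976). On the box $(t,\phi,\lambda,w)\in[-1,1]^2\times[0,1]^2$, define
$$f_A=t|A|-w\,y'(0)(A)-\phi\,\nu(A)/\|\nu\|_2^2+\lambda\operatorname{cut}(A).$$
The *type* of $A$ is $(|A|,|A\cap C_1|,|A\cap C_2|,\operatorname{cut}(A))$. There are at most $Q$ types, and sets of one type differ only in the coefficient of $w$.

Start with $\mathcal A=\{\emptyset\}$. For each $A\in\mathcal A$, list the vertices of the polytope on which $f_A$ is least among $\mathcal A$. At each vertex, minimize $f$ over all subsets of $V$ by a minimum cut. If this gives a strictly smaller value, add the minimizer to $\mathcal A$ and start again.

A set added at $w=0$ has a new type. A set added at $w>0$ is best within its type throughout the box, so that type is never added again. Hence there are at most $2Q$ additions. Each round takes polynomial time, because the dimension is fixed.

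At termination, linearity on each polytope shows that $\min_{A\in\mathcal A}f_A=\min_{A\subseteq V}f_A$ on the box. By homogeneity, this also holds for $w=1$, all $t,\phi$, and all $\lambda>0$.

Set $w=1$. By Lemma 1, every upper level set of every $\hat\beta(\phi,\lambda)$ belongs to $\mathcal A$. Moreover, $A\in\mathcal A$ is such a level set exactly when $(\phi,\lambda)$ lies in
$$U_A=\{(\phi,\lambda):\ \lambda>0,\text{ and for some }t,\ f_A<f_{A'}\text{ for all }A'\in\mathcal A\setminus\{A\}\}.$$
This is the projection of a three-dimensional polyhedron with $O(Q)$ facets, and hence $O(Q)$ edges. So $U_A$ is a convex, possibly unbounded, polygon with $O(Q)$ sides.

The endpoints of the vertical sections of these polygons are $O(Q)$ piecewise linear functions of $\phi$, each with $O(Q)$ pieces. Their domains and relative order change at $O(Q^3)$ points. Since the level sets determine the components, $\mathcal P(y'(\phi))$ is constant between these points, has length $O(Q)$, and can be read off from the polygons.

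Rule 1 depends only on $\mathcal P$, as does rule 3 by Proposition 1. On each interval, rule 2 also compares $O(Q)$ quadratic functions of $\phi$, which adds $O(Q^2)$ endpoints. ∎

### A.6 Fuse networks

Both lower bounds use the following model.

A *fuse network* is a connected multigraph $H$ with $m_H$ oriented edges, two vertices $a_0,b_0$, and a vector $x$ of *loads* on the vertices, summing to zero. Some edges are *fuses*, with thresholds $\theta_e$, and the rest are *plain*. An input $\psi\in[0,1]$ adds $\psi$ to the load at $a_0$ and $-\psi$ to the load at $b_0$.

At time $t$, given a set $B$ of *blown* fuses, let $z(t)$ be the least-norm flow whose net outflows equal the loads, subject to $z_e=\theta_e-t$ on $B$. The slack of an intact fuse is $\theta_e-t-z_e(t)$. Time starts at $-\infty$ with $B=\emptyset$. A fuse blows permanently when its slack is zero and decreasing, and ties are taken one at a time. The flow is continuous. Its derivative, the *velocity*, is a circulation equal to $-1$ on $B$.

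On $H-B$, both the flow and the velocity are electrical: they are differences of a potential. In particular, no intact edge carries more than the total supply to $H-B$.

We say that $\psi$ has *count* $q$ if, however ties are broken, exactly $q$ fuses blow, all before time $-1$, the graph $H-B$ stays connected, and the remaining slacks are positive from time $-1$ onward.

**Lemma 2.** *Let $M$ be an upper bound on $\|x\|_1+2$ and on all $|\theta_e|$, and let $\Lambda\ge10Mm_H$. There is an explicit simple graph $G$ with $3m_H+4$ edges, planar if $H$ is, together with sets $C_1,C_2$ and a line $y'(\phi)$ with $\|\nu\|_2=1$, such that the following hold for $K=q+2$.*

*(a) If $\psi\in(0,1)$ has count $q$, then $\Lambda+\psi\in\mathcal S$. If it has count $q+1$, then $\Lambda+\psi\notin\mathcal S$. Each conclusion persists under small perturbations of the data.*

*(b) If the input $0$ has a count, then $\mathcal S\cap(-3\Lambda,\Lambda)=\emptyset$.*

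*Proof.* Form $H'$ by subdividing every edge of $H$ into three. Let $g$ be the flow with values $(-\frac12,1,-\frac12)(\Lambda-\theta_e)$ on the three pieces of each fuse $e$, and zero elsewhere. Attach paths $a'-a-a_0$ and $b_0-b-b'$, and let $C_1=\{a,a'\}$ and $C_2=\{b,b'\}$. We call $a\to a_0$ and $b_0\to b$ the *bridges*. The data are
$$x+D^\top g-\Lambda(1_{a_0}-1_{b_0})\ \text{ on }H',\qquad y_a=-y_b=\frac{\phi+3\Lambda}2,\qquad y_{a'}=-y_{b'}=\frac{\phi-3\Lambda}2.$$

(a) Put $\phi=\Lambda+\psi$ and $\lambda=\Lambda-t$. While $G-B$ is connected, the fit is zero and both bridges carry $\phi$. The flow on $H'$ then has the form $g+z$, where $z$ is a flow on $H$ with the prescribed loads, copied to the three pieces of each edge. Since $\|g+z\|^2=\|g\|^2+3\|z\|^2$, with the last norm taken on $H$, the least-norm choice is $z(t)$. On the middle piece of a fuse, the slack $\lambda-u_e$ equals the slack of that fuse.

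No other constraint in $H'$ interferes up to time $0$. Before time $-2M$, nothing has blown and $|z_e|\le M$. On $[-2M,0]$, we have $|z_e|\le4Mm_H$. So the middle pieces of fuses carry positive flow, and all other pieces carry at most $(\Lambda+M)/2+4Mm_H<\Lambda$. The edges inside $C_1$ and $C_2$ carry $\Lambda-\psi/2<\Lambda$. No edge leaves $B$ while the fit is constant.

The dual path therefore takes one step for each blown fuse, and then reaches $\lambda=\phi$, where both bridges are tight. With count $q+1$, only one bridge has entered $B$ after $K$ steps, so $\phi\notin\mathcal S$.

With count $q$, suppose by symmetry that the bridge of $C_1$ enters first. The levels of $C_1$ and its complement become $(\phi-\lambda)/2$ and $(\lambda-\phi)/(n-2)$, so this bridge does not leave. The other bridge has slack $(\lambda-\phi)(1-2/(n-2))$, so it enters next. Hence $\phi\in\mathcal S$.

For persistence, recall that the slope of each slack in $\lambda$ depends only on the state. So the data for which a given sequence of states is a possible run, under some tie-breaking and allowing steps at $\lambda=0$, are described by weak linear inequalities. There are finitely many runs of at most $K$ steps. Data close to $y'(\phi)$ can therefore only follow runs that are possible for $y'(\phi)$, and we have treated all of those.

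(b) Let $\phi\in\mathcal S$, and consider the fit $\hat\beta$ and flow $u$ at the last step. The bridges carry flows $f_1,f_2\in\{\pm\lambda\}$. Thus $\hat\beta_a=(\phi-f_1)/2$ and $\hat\beta_b=(f_2-\phi)/2$. The edge inside $C_i$ carries $|f_i-3\Lambda|/2$, which must be at most $|f_i|$. Hence
$$f_i\ge\Lambda\quad\text{or}\quad f_i\le-3\Lambda,\qquad\text{and in particular }\lambda\ge\Lambda.$$

Let $u^\circ=g+z(0)$ for the input $0$, so that $\|u^\circ\|_\infty\le\Lambda$. On $H'$,
$$\hat\beta=(f_1-\Lambda)1_{a_0}-(f_2-\Lambda)1_{b_0}-D^\top(u-u^\circ),\qquad \langle D\hat\beta,u-u^\circ\rangle\ge0.$$
Take the inner product with $\hat\beta$ on $H'$, and use the sign constraints on the bridges. This gives
$$\|\hat\beta_{H'}\|_2^2\le(f_1-\Lambda)\hat\beta_a-(f_2-\Lambda)\hat\beta_b=\tfrac12\sum_{i=1}^2(f_i-\Lambda)(\phi-f_i).$$
If $-3\Lambda<\phi<\Lambda$, this forces $f_1=f_2=\Lambda$ and $\hat\beta_{H'}=0$. Then $\hat\beta_a<\hat\beta_{a_0}$, which contradicts $f_1>0$. ∎

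The next device converts the size of a flow into a count. A *comparator* from $v$ to $v'$, with level $c$ and time $T$, consists of five parallel edges: a plain edge, a forward fuse $v\to v'$ with threshold $T+c/5$, and three backward fuses with threshold $T-c/5$. Let $X(t)$ be its total flow from $v$ to $v'$.

**Lemma 3.** *Suppose the comparator is intact at time $T-\delta$, that $|\dot X|\le1/2$ from then on, and that $0<|X-c|\le\delta$ on $[T-\delta,T+\delta]$. Then three of its fuses blow if $X<c$ there, and four if $X>c$. They blow before time $T+\delta$, and any remaining slack stays positive.*

*Proof.* Initially the forward slack is $T-t-(X-c)/5$, and the backward slacks are $T-t+(X-c)/5$. The first zero occurs within $\delta/5$ of $T$. All intact edges carry a common flow $\omega$ from $v$ to $v'$.

If $X<c$, the backward slacks vanish first. After $i\ge1$ of these fuses have blown, $\dot\omega=(\dot X-i)/(5-i)<0$, so all three blow at once. Afterwards $\dot\omega\le-5/4$, and the forward slack increases forever.

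If $X>c$, the forward fuse blows first, when the backward slacks are at most $2\delta/5$. Afterwards $\dot\omega\le3/8$, so they fall at rate at least $5/8$. ∎

### A.7 Proof of Proposition 6

*Upper bound.* In a given state, the value of $\lambda$ at the next step is the maximum of zero and at most $2m$ affine functions of $\phi$. The set of maximizers changes at no more than $2m$ points. Before step $K$ we have $|B|<K$, which allows at most $\sum_{j<K}\binom{2m}j$ states. So the line splits into at most
$$1+2m\sum_{j<K}\binom{2m}{j}\le K\sum_{j\le K}\binom{2m+1}{j}\le K\Big(\frac{3em}K\Big)^K\le\Big(\frac{17m}K\Big)^K$$
intervals, on each of which the run is constant.

*The network.* Fix $k\ge1$ and an even $r\ge r_0$, where $r_0\ge20$ is a sufficiently large even constant. All implied constants below are absolute. Put
$$R=r^7,\quad \delta_j=(4rR)^{-j},\quad t_1=-2,\quad t_{j+1}=t_j+5r^3\delta_j,\quad T_j=t_j+r^3\delta_j.$$
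Among $1,\dots,2r$, let $\alpha_1<\dots<\alpha_r$ be the integers congruent to $0$ or $1$ modulo $4$, and let $\alpha'_1<\dots<\alpha'_r$ be the others.

The network has $x=0$ and layers $0,\dots,k$. Layer $j$ has vertices $a_j,b_j$ joined by a *shunt*, whose flow from $a_j$ to $b_j$ we call $X_j$. For $j<k$ the shunt is a plain edge. For $j=k$ it is a comparator with level $\delta_k/2$ and time $t_{k+1}+2\delta_k$. Each layer $j\ge1$ also has two *branches*:

- a path of fuses $e_0,\dots,e_r$ directed away from $a_j$, followed by a lock ending at $b_j$;
- a path of fuses $e'_r,\dots,e'_0$ directed away from $b_j$, followed by a lock ending at $a_j$.

A *lock* consists of two forward fuses with threshold $T_j+r^3\delta_j$ and a plain path of length $r^2$, all in parallel. The path thresholds are
$$\theta(e_i)=T_j+\delta_j\sum_{l\le i}\alpha_l,\qquad\theta(e'_i)=T_j+\delta_j\sum_{l\le i}\alpha'_l.$$

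Consecutive layers are joined by $2r$ *links*, which are plain paths of length $R$. For $1\le i\le r$, one runs from $a_{j-1}$ to the common vertex of $e_{i-1}$ and $e_i$, and one runs from the common vertex of $e'_i$ and $e'_{i-1}$ to $b_{j-1}$. Their flows $w_i,w_i'$ satisfy
$$z(e_i)-z(e_{i-1})=w_i,\qquad z(e'_i)-z(e'_{i-1})=w'_i.\tag{8}$$

The network is planar. Draw the two branches as a cycle, with their own shunt outside, and the links and the preceding shunt inside. Then glue these planar graphs along the shunts. The graph given by Lemma 2 has at most $10kr^8$ edges.

*Three estimates.* Suppose that each of the $2k$ paths of fuses contains at most one blown fuse.

**(i)** *Link velocities are $O(r^{-5})$. Velocities inside a layer are $O(1)$, and are within $O(r^{-4})$ of their values in that layer taken alone.*

Let $\ell$ be the largest absolute link velocity. A layer has at most ten blown fuses and meets at most $4r$ links. Its intact edges form a connected graph of diameter $O(r^2)$. So the velocity potential varies by $O(r^2(1+r\ell))$ over a layer. The links between two layers form a cut, so their potential drops, taken in a common direction, sum to zero. It follows that $R\ell=O(r^2(1+r\ell))$, whence $\ell=O(r^{-5})$. The second statement follows by superposition.

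**(ii)** *If layers $j,\dots,k$ are intact, every edge in them carries at most $r|X_{j-1}|/R$. Each link between layers $j-1$ and $j$ carries $(1+O(r^{-5}))X_{j-1}/(2R)$.*

Give $a_{j-1}$ and $b_{j-1}$ potentials $\pm X_{j-1}/2$. By the maximum principle, each link carries at most $|X_{j-1}|/R$, which gives the first bound. The $2r$ link endpoints in layer $j$ are within distance $O(r)$ of one another, and their potentials sum to zero by conservation. Each of these potentials is therefore $O(r^2|X_{j-1}|/R)$, which gives the second bound.

**(iii)** *Call layer $j$ locked if its four lock fuses, and $e_{i+1}$ and $e'_i$ for some $i$, are blown. In a locked layer, the slacks of the intact path fuses increase.*

Use the velocity potential, set to zero at $a_j$. By (i) it is $O(1)$ at $b_j$, and $O(r)$ on each path before the blown fuse. A branch has velocity $-1+O(r^{-4})$, while its two lock fuses together have velocity $-2$. So the plain path of the lock has velocity $1+O(r^{-4})$, and the potential after the blown path fuse is $r^2+O(r)$.

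Exactly $r-1$ of the $2r$ link endpoints lie after a blown fuse. The potentials of $a_{j-1}$ and $b_{j-1}$ differ by $O(1)$, so conservation across the links makes both equal to $r^2/2+O(r)$. The links therefore feed each path before its blown fuse and drain it afterwards. The velocity along the path is thus strictly largest at the blown fuse, where it equals $-1$. This proves (iii).

*One layer.* Call $\psi$ *ready at $j$* if, at time $t_j$, layers $1,\dots,j-1$ are locked, no other fuse has blown, and all remaining slacks are positive. Every input is ready at $1$, by (ii) and $r/R=4r^2\delta_1<r^3\delta_1$. Define
$$\xi_j=\frac{X_{j-1}(t_j)}{2R\delta_j},\qquad J_l=\big[4l+\tfrac54,\ 4l+\tfrac74\big].$$

**Claim.** *Suppose $\psi$ is ready at $j\le k$ and $\xi_j\in J_l\subset[0,2r]$. Then $\psi$ is ready at $j+1$, the blown path fuses of layer $j$ are $e_{2l+1}$ and $e'_{2l}$, and*
$$X_j(t_{j+1})=\delta_j\big(\xi_j-4l-1+O(1/r)\big).\tag{9}$$

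We follow the process on $[t_j,t_{j+1}]$. The estimates below hold as long as only the six intended fuses blow, and they show that all other slacks stay positive.

By (i) and (ii), throughout this period $w_i$ and $w'_i$ equal $\delta_j(\xi_j+O(r^{-2}))$. By (8), the slack of $e_i$ minus that of $e_{i-1}$ is $\delta_j(\alpha_i-\xi_j+O(r^{-2}))$, and similarly on the second path. Since $\xi_j$ is at distance at least $1/4$ from the integers, $e_{2l+1}$ and $e'_{2l}$ always have strictly the least slack on their paths. Here a blown fuse has slack zero. No other fuse on these paths can blow.

At time $t_j$, the flows in the layer are $O(r^2\delta_j)$, and their velocities are $O(r^{-4})$. So one of the two fuses blows at time $T_j+O(r^2\delta_j)$. The other branch then has velocity $O(1/r)$, because its resistance exceeds $r$ and that of the shunt is at most $1$. So the second fuse also blows at time $T_j+O(r^2\delta_j)$. Up to this point all flows in the layer are $O(r^2\delta_j)$, and the lock slacks are now $r^3\delta_j+O(r^2\delta_j)$.

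The two fuses in a lock have equal slacks, and each carries less than half of the branch velocity. Their slacks therefore fall at rate at least $2/5$, and vanish before $t_{j+1}$. When one blows, the other has velocity $O(r^{-4})$ and blows immediately.

Once both path fuses have blown, (8) gives
$$z(e_0)=T_j-t-\delta_j\sum_i(\xi_j-\alpha_i)_++O(\delta_j/r),$$
and the same formula holds for $z(e'_0)$ with $\alpha'$. Each complete block of four consecutive integers cancels in the difference, so
$$z(e'_0)-z(e_0)=\delta_j\big(\xi_j-4l-1+O(1/r)\big).$$
By conservation at $a_j$ and (ii), the left side is $X_j(1+O(r^{-6}))$. This proves (9), and shows that $0<X_j<\delta_j$ from the time both path fuses have blown until $t_{j+1}$.

Earlier layers are safe by (iii). Before both path fuses have blown, later layers and the comparator have slack at least $4r^3\delta_j-O(r^2\delta_j)$. Afterwards, if $j<k$, later layers carry at most $r\delta_j/R=4r^2\delta_{j+1}$, and their thresholds are at least $t_{j+1}+r^3\delta_{j+1}$. If $j=k$, the comparator slacks exceed $\delta_k$. The claim follows.

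*Counting.* By (ii) and (9),
$$\xi_1=2r\psi+O(1),\qquad \xi_{j+1}=2r(\xi_j-4l-1)+O(1)\quad\text{when }\xi_j\in J_l.$$
For a fixed set of blown fuses, each $\xi_j$ is affine in $\psi$. As $\psi$ crosses $[\frac14,\frac34]$, or as $\xi_j$ crosses $J_l$, the next variable therefore crosses $[r/2+O(1),\,3r/2+O(1)]$. This range contains at least $r/5$ of the intervals $J_l$.

By induction, we obtain at least $(r/5)^k$ disjoint intervals of inputs that are ready at $k+1$. At the two ends of each, $X_k(t_{k+1})/\delta_k$ equals $\frac14+O(1/r)$ and $\frac34+O(1/r)$. By (i), $\dot X_k=O(r^{-4})$ from then on. By (iii) and Lemma 3 with $\delta=\delta_k$, the two ends have counts $6k+3$ and $6k+4$.

Choose an end of each kind alternately from successive intervals. Lemma 2(a) shows that, with $6k+5$ steps, $\mathcal S$ has at least $\frac12(r/5)^k\ge(r/10)^k$ intervals. This persists for nearby data. It also persists under positive scaling, which does not change the run.

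Finally, let $K_0=10r_0^8$. Given $K_0\le K\le m$, take $k=\lfloor K/K_0\rfloor$, and let $r$ be the largest even integer with $10kr^8\le m$. Then $6k+5\le K$, $r\ge r_0$, and $(r+2)^8>m/K$. Hence $(r/10)^k\ge(2m/K)^{cK}$ for an absolute $c>0$. ∎

### A.8 Proof of Proposition 7

*Switches.* Take $N$ ordered vertices, of which the last two are $o_+$ and $o_-$. Every other vertex $v$ is a *switch*, with two distinct later vertices $v^+$ and $v^-$ as its outputs. It contributes a triangle of fuses
$$v^+\to v,\qquad v\to v^-,\qquad v^-\to v^+.$$
Put $M_0=\|x\|_1+2$ and $T_i=-10NM_0(N+1-i)$. The three fuses of the $i$th switch have threshold $T_i$. A comparator with time $T_{N-1}$ and level $c\in(0,1)$ runs from $o_+$ to $o_-$.

We claim that the switches act in order. Each blows two fuses and passes its accumulated load to $v^+$ if that load is positive, and to $v^-$ if it is negative. We only use inputs for which the load is nonzero.

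Suppose the earlier switches have acted in this way. Their intact edges hang as a forest from the rest of the network. The rest carries the electrical flow of the accumulated loads, which is constant in time and at most $M_0$ on each edge. In that part of the network, the $i$th switch $v$ has just two edges. If its load is $\ell$, then
$$z(v\to v^-)=z(v^+\to v)+\ell.$$
Their slacks differ by $|\ell|$ at all times, so only the edge with the larger flow can blow.

Either this edge or $v^-\to v^+$ blows within $M_0$ of $T_i$, and the other then has slack at most $2M_0$. The unit velocity returns through the other side of the triangle, in parallel with the later network. The latter is connected and has effective resistance at most $N$. So the other slack falls at rate at least $1/(N+1)$, and vanishes within a further time $2M_0(N+1)$. Velocities are at most one during this period. Later slacks therefore remain at least $10NM_0-(4N+7)M_0>0$.

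Both blown fuses now carry $T_i-t$. The triangle thus carries a circulation of that size, together with a transfer of $\ell$ to the stated output. Its intact fuse keeps slack $|\ell|$ forever. This proves the claim. The comparator then carries a constant flow $X$, equal to minus the accumulated load at $o_-$. By Lemma 3 with $\delta=M_0$, the count is $q=2(N-2)+3$ if $X<c$, and $q+1$ if $X>c$.

*Encoding the formula.* Name the variables $\zeta_3,\dots,\zeta_k$. Add the literal $\zeta_1$ to every clause. Then add the clause $\zeta_1\vee\zeta_2$ and the clauses $\zeta_j\vee\neg\zeta_j$ for all $j$. The new formula holds exactly when $\zeta_1$ is true, or when $\zeta_2$ and the original formula are both true.

Let $h_1=\psi-\frac12$ and $h_{j+1}=|h_j|-2^{-j-1}$, and declare $\zeta_j$ true when $h_j>0$. This matches the $2^k$ assignments with the dyadic intervals of length $2^{-k}$. The variable $\zeta_1$ is true for $\psi>\frac12$. For $\psi<\frac14$, it is false and $\zeta_2$ is true.

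Put $\gamma=2^{-20k}$. Call $\psi$ *exceptional* if it is within $\gamma$ of a point $i2^{-k}$ with $0<i<2^k$. All other inputs, including $0$, have $|h_j|>\gamma$ for $j\le k$. Let $\epsilon$ be $\gamma$ divided by one plus the number of literal occurrences. We use three kinds of switch.

- **Variables.** For each $j$ there are switches $v_j$ and $\bar v_j$, with initial loads $-2^{-j}$ and $2^{-j}$. Set $a_0=v_1$, $b_0=\bar v_1$, and $v_{k+1}=\bar v_{k+1}=o_+$. Both negative outputs are $\bar v_{j+1}$.
- **Occurrences.** Each occurrence of a literal has a switch with initial load $-\epsilon$, whose negative output is its clause. Positive outputs lead from $v_j$ through all occurrences of $\zeta_j$ to $v_{j+1}$. They also lead from $\bar v_j$ through all occurrences of $\neg\zeta_j$ to $v_{j+1}$.
- **Clauses.** A clause with $d$ literals has a switch with initial load $(d-\frac12)\epsilon$, positive output $o_+$, and negative output $o_-$.

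The initial load at $o_-$ is zero, and that at $o_+$ makes the total zero. The comparator has level $c=\epsilon/4$.

Let $\psi$ be nonexceptional. By induction, the accumulated loads at $v_j$ and $\bar v_j$ differ from $h_j$ and $-h_j$ by at most $\epsilon$ times the number of occurrences of earlier variables. Indeed, the negative one of these loads passes to $\bar v_{j+1}$. The positive one loses $\epsilon$ at each occurrence of the true literal, stays positive by the choice of $\epsilon$, and reaches $v_{j+1}$.

Each occurrence of a false literal receives nothing, and sends $-\epsilon$ to its clause. So a violated clause sends $-\epsilon/2$ to $o_-$, and a satisfied clause sends its load to $o_+$. The count is therefore $q$ if the new formula is satisfied, and $q+1$ otherwise.

*The $p$-value.* Put $\kappa=8k$. Apply Lemma 2 with an integer $\Lambda\ge\kappa$ of polynomial size, and let $\sigma^2=\Lambda/\kappa$. Take the observed data at $\phi^*=\Lambda+\frac12+2\gamma$, which belongs to $\mathcal S$. The whole instance has polynomial size.

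The null density at $\Lambda+\psi$ is proportional to
$$\rho(\psi)=\exp\big(-\kappa\psi-\kappa\psi^2/(2\Lambda)\big).$$
We have $\rho(\psi)\le e^{-\kappa\psi}$, and $\rho(\psi)\ge e^{-\kappa\psi-1/2}$ on $[0,1]$. On this scale, let $\mu_{\rm in}$ and $\mu_{\rm out}$ be the masses of $\mathcal S\cap\{|\phi|<\phi^*\}$ and $\mathcal S\cap\{|\phi|\ge\phi^*\}$. Then $p=\mu_{\rm out}/(\mu_{\rm in}+\mu_{\rm out})$. Every nonexceptional $\psi\in(\frac12,1)$ gives a point of $\mathcal S$, so
$$\tfrac14e^{-\kappa-1/2}\le\mu_{\rm out}\le2e^{-\kappa/2}/\kappa.$$

If the original formula is satisfiable, $\mathcal S$ contains an interval of length $2^{-k-1}$ inside $\Lambda+[0,\frac14]$. Then $\mu_{\rm in}\ge2^{-k-1}e^{-\kappa/4-1/2}$, and
$$p\le2^{k+2}e^{1/2-2k}/(8k)\le2^{-k}.$$

Otherwise, by both parts of Lemma 2, only exceptional inputs and inputs in $[\frac12,\frac12+2\gamma]$ contribute to $\mu_{\rm in}$. Then $\mu_{\rm in}\le2^{k+2}\gamma$, and
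$$1-p\le2^{k+4}\gamma\,e^{8k+1/2}\le2^{-k}.$$

For fixed $\alpha$, adding unused variables ensures that $2^{-k}<\min(\alpha,1-\alpha)$. The test then rejects exactly when the formula is satisfiable. ∎
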